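\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qn}[thm]{Question}
\newtheorem{cvn}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\nn}{\mathcal N}
\newcommand{\wK}{\widetilde K}
\newcommand{\inv}{^{-1}}
\newcommand{\CAT}{\operatorname{CAT}}
\long\def\Restate#1#2#3#4{\medskip\par\noindent
{\bf #1 \ref{#2} #3} {\it #4}\par\medskip}

\begin{document}

\title[Peripheral subgroups, inaccessibility, and rigidity]
{Peripheral subgroups, inaccessibility,\\ and quasi-isometric rigidity}
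\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrstock, Dru\c{t}u and Mosher proved that the peripheral subgroups of a
relatively hyperbolic group are quasi-isometry invariants, provided that none of
them is itself relatively hyperbolic. We study what remains true without this
hypothesis. A quasi-isometry preserves each non-relatively hyperbolic peripheral
subgroup, whatever the other peripheral subgroups may be, and no larger class of
groups has this property.

We then show that the hypothesis cannot be achieved by refining the peripheral
structure, even for finitely presented groups. There is a torsion-free,
one-ended, finitely presented group which is isomorphic to one of its own
peripheral subgroups, and in which every peripheral structure has a relatively
hyperbolic member. This answers both parts of a question of Behrstock, Dru\c{t}u
and Mosher. We also construct a finitely presented group whose peripheral
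subgroups are, up to isomorphism, exactly the infinite finitely presented groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A relatively hyperbolic group usually has many peripheral structures. The group
$A*B*C$, for instance, is hyperbolic relative to $\{A,B,C\}$ and relative to
$\{A*B,C\}$. A rigidity theory for these groups has to decide which peripheral
subgroups belong to the geometry of the group and which are a matter of choice.
It also has to decide whether there are enough of the former to make up a
peripheral structure. This paper answers both questions.

\begin{cvn}\label{conv}
A \emph{peripheral structure} of a finitely generated group $G$ is a finite,
possibly empty, collection of infinite proper finitely generated subgroups
relative to which $G$ is hyperbolic. An infinite finitely generated group with no
peripheral structure is \emph{NRH}. A subgroup is \emph{peripheral} if it belongs
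to some peripheral structure, and \emph{terminal} if it is peripheral and NRH.
\end{cvn}

We begin with what is known. Schwartz \cite{Sch} showed that quasi-isometries of
non-uniform rank one lattices preserve the cusp subgroups. Dru\c{t}u and Sapir
\cite{DS} extended this to groups whose peripheral subgroups all have an
asymptotic cone without cut-points. The main rigidity theorem of Behrstock,
Dru\c{t}u and Mosher \cite[Theorem~4.8]{BDM} goes further. It says that if $G$
has a peripheral structure $\cH$ \emph{all of whose members are NRH}, then every
group quasi-isometric to $G$ is hyperbolic relative to subgroups quasi-isometric
to members of $\cH$. For arbitrary $\cH$, Dru\c{t}u \cite{Dru} obtains peripheral
subgroups which only embed quasi-isometrically in members of $\cH$. The later work
on quasi-isometries of pairs \cite{MS,HMS} relies on \cite{BDM} for relatively
hyperbolic groups, and keeps its hypothesis.

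Our first result makes no assumption on the peripheral structure.

\Restate{Theorem}{rigid}{(Rigidity for arbitrary peripheral structures).}{Let
$\cH$ be a peripheral structure of $G$ and let $q\colon G\to G'$ be a
quasi-isometry of finitely generated groups. There are a peripheral structure
$\cH'$ of $G'$ and a constant $R$ with the following properties.
\begin{enumerate}
\item Every left coset of a member of $\cH'$ lies in the $R$--neighborhood of
$q(gH)$ for some $g\in G$ and $H\in\cH$.
\item If $H\in\cH$ is NRH and $g\in G$, then $q(gH)$ is at Hausdorff distance at
most $R$ from a left coset of an NRH member of $\cH'$.
\end{enumerate}}

This contains \cite[Theorem~4.8]{BDM}. It implies that every quasi-isometry
between finitely generated groups induces a bijection between their terminal
subgroups (Corollary~\ref{bij}). The proof is short: part (1) comes from an
argument of Dru\c{t}u, and part (2) follows by combining it with
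\cite[Theorem~4.1]{BDM}. The class of NRH groups cannot be enlarged in (2) by
even one group (Proposition~\ref{sharp}), and the statement of
\cite[Theorem~4.8]{BDM} becomes false if its hypothesis is simply deleted
(Example~\ref{cusp}).

One may still hope that the hypothesis can always be arranged. A relatively
hyperbolic member of a peripheral structure can be replaced by its own peripheral
subgroups, and one would like to end with terminal subgroups only. It is shown in
\cite[\S6]{BDM} that this is impossible for Dunwoody's inaccessible group
\cite{Dun93}. That group has torsion and is not finitely presented, and both
features are essential to its construction, by the theorems of Grushko and
Dunwoody \cite{Dun85}. Accordingly, \cite[Question~1.5]{BDM} asks whether there is
a finitely presented example, and whether there is a torsion-free one. Had there
been none, the rigidity theorem of \cite{BDM} would have applied to all relatively
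hyperbolic groups in these two classes. Matsuda, Oguni and Yamagata
\cite[Appendix~A]{MOY} gave torsion-free examples which are not finitely
generated. To our knowledge both parts of the question have remained open. Our
main construction settles them with a single group.

\Restate{Theorem}{self}{(A group which is peripheral in itself).}{There is a
torsion-free, one-ended, finitely presented group $\Gamma$ with a peripheral
structure $\{\Gamma_1,V_1,V_2,V_3\}$ such that $\Gamma_1\cong\Gamma$ and each
$V_i$ is NRH. The group $\Gamma$ has infinitely many conjugacy classes of terminal
subgroups, and every peripheral structure of $\Gamma$ has a relatively hyperbolic
member.}

If torsion is allowed, then accessibility fails as badly as it can.

\Restate{Theorem}{univ}{(A universal relatively hyperbolic group).}{There is a
one-ended finitely presented group whose peripheral subgroups are, up to
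isomorphism, exactly the infinite finitely presented groups.}

For this group the invariant given by Theorem~\ref{rigid} consists of the
quasi-isometry classes of all finitely presented NRH groups, while
\cite[Theorem~4.8]{BDM} applies to none of its peripheral structures.
Theorem~\ref{univ} may also be compared with Higman's universal finitely presented
group \cite{Hig} and with Wagner's malnormal embedding theorem \cite{Wag}.

Both theorems rest on a way of making a finitely presented group $H$ peripheral in
a group whose presentation can be written down \emph{before $H$ is known}. We
first encode a presentation of $H$ in a triangle of groups with large finite edge
groups, using elements of the edge groups as an alphabet. The resulting group is
hyperbolic relative to $H$ and the three vertex groups. All the information about
$H$ now lies in the relations of the vertex groups. We enlarge the vertex groups
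by means of Higman's theorem, so that these relations are produced by a Turing
machine. Kleene's recursion theorem then allows $H$ to be the group under
construction. Finally we remove the torsion by passing to a subgroup of finite
index.

Several of these ideas have antecedents. The first step is a form of Dehn filling
\cite{GM,Osi}, which we carry out by hand because the constants must not depend on
$H$. The second step adapts Higman's rope trick \cite{Hig} so that it respects a
finite quotient. The use of the recursion theorem is modeled on the
self-simulating tile sets of Durand, Romashchenko and Shen \cite{DRS}.

We do not settle the following question. By Theorem~\ref{self}, it cannot be
answered by passing to a minimal peripheral structure.

\begin{qn}
Do two quasi-isometric relatively hyperbolic groups always have some pair of
peripheral structures whose members represent the same quasi-isometry classes?
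\end{qn}

Section~\ref{prel} collects the results that we quote. Section~\ref{srigid} treats
rigidity. The triangles of groups are built in Section~\ref{striangle}, and their
vertex groups are enlarged in Section~\ref{sshort}. Theorems~\ref{self}
and~\ref{univ} are proved in Section~\ref{sfixed}.

\section{Preliminaries}\label{prel}

We write $\nn_r(A)$ for the open $r$--neighborhood of $A$. A collection $\cH$ of
subgroups of $G$ is \emph{almost malnormal} if, for $H,H'\in\cH$ and $g\in G$, the
group $H\cap gH'g\inv$ is finite unless $H=H'$ and $g\in H$. A peripheral structure
is almost malnormal and its members are undistorted \cite{DS}. Non-elementary
groups with infinite center are NRH, and NRH groups are one-ended
\cite[\S4]{BDM}.

A graph is \emph{fine} if each edge lies in only finitely many circuits of each
length. By Bowditch's definition \cite{Bow}, $G$ is hyperbolic relative to $\cH$ if
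it acts on a connected fine hyperbolic graph with finite edge stabilizers and
finitely many orbits of edges, and $\cH$ represents the orbits of vertices with
infinite stabilizer.

\begin{thm}\label{facts}
Let $\cH$ be a peripheral structure of a finitely generated group $G$.
\begin{enumerate}
\item \cite[Corollary~1.14]{DS} Replacing a member of $\cH$ by a peripheral
structure of that member gives a peripheral structure of $G$.
\item \cite[Theorem~9.1]{Hru} If $\Gamma$ is a normal subgroup of finite index and
$\Gamma H=G$ for all $H\in\cH$, then $\Gamma$ is hyperbolic relative to
$\{\Gamma\cap H: H\in\cH\}$.
\item \cite[Theorem~0.1(2)]{Dah} If $B\in\cH$ is a subgroup of a finitely generated
group $U$, then $G*_BU$ is hyperbolic relative to $(\cH\setminus\{B\})\cup\{U\}$.
\item \cite{MW} A subgroup is relatively quasiconvex if it preserves a connected,
quasi-isometrically embedded subgraph of a graph as above, with finitely many
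orbits of edges.
\item \cite[Theorem~1.1]{Yan} The group $G$ is hyperbolic relative to every finite
almost malnormal collection of relatively quasiconvex subgroups which contains
$\cH$.
\item \cite{DG} If $G$ is finitely presented, so is every member of $\cH$.
\end{enumerate}
\end{thm}

In Section~\ref{srigid} we use the metric description of relative hyperbolicity
from \cite{DS,Dru}, in the form given in \cite[Theorem~2.8 and Remark~2.9]{BDM}.
Let $X$ be a geodesic space and $\cA$ a collection of subsets, none of them
coarsely dense. Then $X$ is \emph{asymptotically tree-graded} (ATG) with respect
to $\cA$ if and only if the following hold.
\begin{itemize}
\item[$(\alpha_1)$] For each $\delta$, the sets $\nn_\delta(A)\cap\nn_\delta(A')$
with $A\ne A'$ in $\cA$ have uniformly bounded diameter.
\item[$(\alpha_2)$] There are $\epsilon\in(0,\frac12)$ and $\mu>0$ such that, for
$A\in\cA$, every geodesic of length $\ell$ with endpoints in
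$\nn_{\epsilon\ell}(A)$ meets $\nn_\mu(A)$.
\item[$(\beta_3)$] There are $\vartheta>0$, $\nu\ge8$ and $\chi>0$ such that every
$(\vartheta,\nu)$--fat geodesic hexagon lies in $\nn_\chi(A)$ for some $A\in\cA$.
\end{itemize}
When these hold, the constants can be chosen so that in $(\alpha_2)$ the whole
middle third of the geodesic lies in $\nn_\mu(A)$. Fatness is defined in
\cite[Definition~2.7]{BDM}; we need only that it is invariant under isometries.
A finitely generated group is hyperbolic relative to $\cH$ if and only if its
Cayley graph is ATG with respect to the left cosets of the members of $\cH$, and
quasi-isometries carry ATG structures to ATG structures \cite{DS}.

\begin{thm}[Dru\c{t}u \cite{Dru}; see {\cite[Theorems~2.11, 2.12]{BDM}}]\label{drutu}
If the Cayley graph of $G$ is ATG with respect to $\cA$, then $G$ has a peripheral
structure each of whose members lies in a bounded neighborhood of some $A\in\cA$.
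In particular, being NRH is a quasi-isometry invariant.
\end{thm}

\begin{thm}[{\cite[Theorem~4.1, Corollary~4.7]{BDM}}]\label{bdm}
Let $\cH$ be a peripheral structure of $G$. For all $L,C$ there is $R$ such that
every $(L,C)$--quasi-isometric embedding of an NRH group in $G$ has image within
distance $R$ of a left coset of a member of $\cH$. Every undistorted NRH subgroup
of $G$ is conjugate into a member of $\cH$.
\end{thm}

Finally, we need two results involving computability. Fix a standard numbering of
Turing machines.

\begin{thm}[Higman \cite{Hig}; see {\cite[Theorem~2.2]{Chi}}]\label{higman}
Every torsion-free recursively presented group embeds in a torsion-free finitely
presented group.
\end{thm}

\begin{thm}[Kleene; see {\cite[Chapter~11]{Rog}}]\label{kleene}
For every computable function $F(c,N)$ there is $c$ such that, for all $N$, the
$c$-th machine on input $N$ outputs $F(c,N)$.
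\end{thm}

\section{Terminal subgroups and quasi-isometric rigidity}\label{srigid}

\begin{thm}\label{rigid}
Let $\cH$ be a peripheral structure of $G$ and let $q\colon G\to G'$ be a
quasi-isometry of finitely generated groups. There are a peripheral structure
$\cH'$ of $G'$ and a constant $R$ with the following properties.
\begin{enumerate}
\item Every left coset of a member of $\cH'$ lies in the $R$--neighborhood of
$q(gH)$ for some $g\in G$ and $H\in\cH$.
\item If $H\in\cH$ is NRH and $g\in G$, then $q(gH)$ is at Hausdorff distance at
most $R$ from a left coset of an NRH member of $\cH'$.
\end{enumerate}
\end{thm}

We give two consequences and discuss sharpness before turning to the proof.

\begin{cor}\label{bij}
A quasi-isometry $q\colon G\to G'$ of finitely generated groups induces a unique
bijection $q_*$ from the terminal subgroups of $G$ to those of $G'$ such that
$q(P)$ and $q_*(P)$ are at finite Hausdorff distance. In particular, the set of
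quasi-isometry classes of terminal subgroups is a quasi-isometry invariant.
\end{cor}

\begin{proof}
Since $gHg\inv$ is at finite Hausdorff distance from $gH$, existence of $q_*(P)$
follows from Theorem~\ref{rigid}(2). Subgroups at finite Hausdorff distance are
commensurable, and an infinite almost malnormal subgroup is its own commensurator.
This gives uniqueness. A quasi-inverse of $q$ induces the inverse of $q_*$.
\end{proof}

\begin{cor}\label{finite}
Suppose that $G$ has a peripheral structure $\cH$ all of whose members are NRH.
Then in Theorem~\ref{rigid} every member of $\cH'$ is quasi-isometric to a member
of $\cH$. Moreover, every terminal subgroup of $G$ is conjugate to a member of
$\cH$.
\end{cor}

\begin{proof}
Each $H'\in\cH'$ lies near some $q(gH)$, which is at finite Hausdorff distance
from a coset of a member of $\cH'$. By $(\alpha_1)$ this coset is $H'$. For the
second statement let $P$ be terminal, and let $\cH_1$ be a peripheral structure
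containing it. Theorem~\ref{bdm} gives $P\le H\le P_1$, where $H$ and $P_1$ are
conjugates of members of $\cH$ and $\cH_1$. Almost malnormality of $\cH_1$ gives
$P=P_1$.
\end{proof}

\begin{prop}\label{sharp}
Let $P$ be an infinite finitely generated group which is not NRH. Then $P$ is a
peripheral subgroup of a group $G$ admitting a quasi-isometry $q\colon G\to G'$
such that $q(P)$ is at infinite Hausdorff distance from every peripheral subgroup
of $G'$.
\end{prop}

\begin{proof}
Suppose first that $P$ has a peripheral subgroup $A$. By Theorem~\ref{facts}(3),
the first factor $P$ is peripheral in the double $G=P*_AP$. Let $s$ be the
involution exchanging the factors, and let $q$ be the inclusion of $G$ in
$G'=G\rtimes\langle s\rangle$. A peripheral subgroup of $G'$ at finite Hausdorff
distance from $P$ is commensurable with $P$. By almost malnormality it contains
$P$. It then contains $s$, which centralizes the infinite group $A$. So it equals
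$G'$, a contradiction.

Otherwise $P$ is hyperbolic. It is two-ended, since maximal two-ended subgroups of
a non-elementary hyperbolic group are peripheral \cite{Bow}. Let $G=P*\Z$. A
quasi-isometry from $G$ to the free group $G'$ of rank two sends $P$ near a line
in the Cayley tree. Composing with an automorphism of the tree, we can make this
any of uncountably many lines. Only countably many lines are at finite Hausdorff
distance from a finitely generated subgroup.
\end{proof}

Even the quasi-isometry classes of the peripheral subgroups need not survive.

\begin{exa}\label{cusp}
Let $P$ be the fundamental group of an orientable finite volume hyperbolic
$3$--manifold with one cusp, and let $A\cong\Z^2$ be the cusp subgroup. The group
$G=P*_AP$ is hyperbolic relative to $\{P\}$, and it has index two in
$G'=P*_A(A\times\Z/2)$. We claim that $G'$ is not hyperbolic relative to subgroups
quasi-isometric to $P$.

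Otherwise the terminal subgroup $A\times\Z/2$ would lie in a subgroup $P'$
quasi-isometric to $P$, by Theorem~\ref{bdm}. By \cite{Sch}, the quotient of $P'$
by a finite normal subgroup is a non-uniform lattice in the isometry group of
$\mathbb H^3$. A finite volume hyperbolic $3$--manifold contains no essential
sphere, disc, annulus or torus, so $P'$ fixes a point in every tree on which it
acts with abelian edge stabilizers. In the Bass--Serre tree of $G'$ the group
$A\times\Z/2$ fixes only its own vertex. Hence $P'=A\times\Z/2$, which is absurd.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{rigid}]
We may assume that $\cH$ is nonempty. The Cayley graph of $G'$ is ATG with respect
to the collection $\cA$ of the sets $q(gH)$. Following \cite[\S5]{Dru}, we refine
$\cA$ to a $G'$--invariant collection.

Let $\epsilon,\mu,\vartheta,\nu,\chi$ be constants for $\cA$ as in
Section~\ref{prel}, and put $\tau=\max(\mu,\chi)$. By $(\alpha_1)$ there is $d$ such
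that the $\chi$--neighborhoods of distinct members of $\cA$ meet in diameter less
than $d$. Let $\Pi$ be a $(\vartheta,\nu)$--fat hexagon of diameter at least $d$.
For each $g\in G'$ there is exactly one $A(\Pi,g)\in g\cA$ whose
$\chi$--neighborhood contains $\Pi$. Set
\[
B(\Pi)=\bigcap_{g\in G'}\nn_\tau\bigl(A(\Pi,g)\bigr).
\]
Let $\cB$ consist of all the sets $B(\Pi)$ and all singletons of $G'$. It is
$G'$--invariant, and no member is coarsely dense.

If $B(\Pi)\neq B(\Pi')$, then $A(\Pi,g)\ne A(\Pi',g)$ for some $g$. So $(\alpha_1)$
for $\cB$ follows from $(\alpha_1)$ for $\cA$. Property $(\beta_3)$ holds because a
fat hexagon $\Pi$ either lies in $B(\Pi)$ or has diameter less than $d$. Property
$(\alpha_2)$ is vacuous for singletons. Consider a geodesic of length $\ell$ with
endpoints in $\nn_{\epsilon\ell/2}(B(\Pi))$. If $\epsilon\ell/2<\tau$, its endpoints
lie in $\nn_\tau(B(\Pi))$. If not, they lie in $\nn_{\epsilon\ell}(A(\Pi,g))$ for
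every $g$, and so its middle third lies in $B(\Pi)$. Thus $G'$ is ATG with respect
to $\cB$.

Apply Theorem~\ref{drutu} to $\cB$ to obtain $\cH'$. Each member of $\cH'$ is
infinite, so it lies in a bounded neighborhood of some $B(\Pi)$. By invariance of
$\cB$, all its left cosets lie uniformly near sets of this form. Since
$B(\Pi)\subset\nn_\tau(A(\Pi,1))$, this proves (1).

Let $H\in\cH$ be NRH. The maps $h\mapsto q(gh)$ are quasi-isometric embeddings of
$H$, with constants independent of $g$. By Theorem~\ref{bdm}, $q(gH)$ lies
uniformly near a coset $g'H'$ with $H'\in\cH'$. By (1), this coset lies uniformly
near some $A\in\cA$. As $q(gH)$ is unbounded, $(\alpha_1)$ forces $A=q(gH)$. This
bounds the Hausdorff distance. Finally $H'$ is quasi-isometric to $H$, and
therefore NRH.
\end{proof}

\section{Triangles of groups with a prescribed peripheral subgroup}\label{striangle}

Throughout this section $\cP$ is a finite presentation of a group $H$, with
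nonempty relators. Its \emph{length} $|\cP|$ is the number of generators plus the
sum of the lengths of the relators. A \emph{segment} of $\cP$ is an element of $H$
represented by a word of length at most one or by a subword of a cyclic
permutation of a relator. The letters $i,j,k$ always satisfy
$\{i,j,k\}=\{1,2,3\}$.

\subsection*{A colored complex}
Add to $\cP$ a generator $x_0$ and the relators $x_0$, $xx_0x\inv$ and
$x\inv x_0x$, for each old generator $x$. This changes neither $H$ nor the set of
segments. In the new presentation complex $C$, every edge lies in a $2$--cell and
the link of the vertex is connected.

Let $K$ be the tenth barycentric subdivision of $C$. It is a simplicial complex in
which every simplex lies in a triangle and every vertex has connected link. It has
$m\le c_0(|\cP|+1)$ triangles, where $c_0$ is an absolute constant. A vertex has
\emph{color} $i$ if it is the barycenter of an $(i-1)$--simplex of the ninth
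subdivision. An edge has \emph{type} $i$ if its endpoints have colors $j$ and $k$.
So each triangle has one vertex of each color and one edge of each type.

The group $H$ acts freely on the simplices of the universal cover $\wK$. We give
$\wK$ the length metric $d$ in which all triangles are equilateral of side $1$.

\begin{lem}\label{coarse}
There is an $H$--equivariant map $f\colon\wK\to H$ such that $f(x)\inv f(x')$ is a
segment whenever $d(x,x')\le4$.
\end{lem}

\begin{proof}
Identify $H$ with the vertex set of $\widetilde C$. For a cell $\kappa$ of
$\widetilde C$, let $\lambda_\kappa$ be the barycentric coordinate, in the first
barycentric subdivision, belonging to the barycenter of $\kappa$. On each triangle
of $\wK$ this function is affine and varies by at most $(2/3)^9$. Hence it is
$2(2/3)^9$--Lipschitz.

For each $x$ choose, equivariantly, a cell $\kappa$ with $\lambda_\kappa(x)\ge1/3$
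and a vertex $f(x)$ in the closure of $\kappa$. Let $\kappa'$ be the cell chosen
for $x'$. Since $8(2/3)^9<1/3$, both $\lambda_\kappa$ and $\lambda_{\kappa'}$ are
positive at $x'$. So $\kappa$ and $\kappa'$ lie in the closure of one $2$--cell,
and $f(x)$, $f(x')$ lie on its boundary.
\end{proof}

Let $\Delta$ be the graph whose vertices are the edges and the triangles of $\wK$,
with adjacency given by inclusion. We view it as a subgraph of the barycentric
subdivision of $\wK$. For a vertex $v$ of $\wK$, let $\Delta_v$ be the subgraph
spanned by the edges and triangles containing $v$.

\begin{lem}\label{delta}
\begin{enumerate}
\item The graphs $\Delta_v$ and $\Delta$ are connected, and $\pi_1(\Delta)$ is
normally generated by loops lying in the subgraphs $\Delta_v$.
\item The girth of $\Delta$ is at least $8$.
\item A path without backtracking which leaves $\Delta_v$ and returns to it has at
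least $4$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The graph $\Delta_v$ is a subdivision of the link of $v$. The simply connected
complex $\wK$ is obtained from $\Delta$ by coning off every $\Delta_v$.

(2) Distinct triangles do not share two edges, so there is no $4$--cycle. In a
$6$--cycle, any two of the three edges of $\wK$ involved lie in a common triangle,
so their types are $1,2,3$. For each color, two of these edges contain a vertex of
that color, and it follows that the three triangles share this vertex. So the
triangles coincide, a contradiction.

(3) The path leaves from a triangle containing $v$, through the edge opposite $v$,
and it returns in the same way. Its length outside $\Delta_v$ is therefore even.
Length two would give distinct triangles with the same three vertices.
\end{proof}

\subsection*{Sparse labelings}
Fix once and for all a finite group $D$ in which no nontrivial reduced word of
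length at most $8$ is a law. It exists because free groups are residually finite.
Let $N\ge1$, let $Q=D^N$, and let $\theta\colon H\to Q$ be a homomorphism. Fix a
triangle $\sigma_0$ of $\wK$. Let $E_i$ be a set of representatives for the orbits
of edges of type $i$, and let $T_i$ be the set of triangles containing an edge of
$E_i$. Then $T_i$ contains exactly one triangle from each orbit.

\begin{defn}
A \emph{labeling} is a map $y$ from the triangles of $\wK$ to $Q$ with
$y(h\sigma)=\theta(h)y(\sigma)$ and $y(\sigma_0)=1$. Let $\Lambda_i$ be the graph
with vertex set $Q\sqcup(Q\times E_i)$ and edge set $Q\times T_i$, where the edge
$(q,\sigma)$ joins $q\,y(\sigma)$ to $(q,e)$, and $e$ is the edge of $\sigma$ of
type $i$. The labeling is \emph{sparse} if each $\Lambda_i$ has girth at least
$10$.
\end{defn}

\begin{lem}\label{sparse}
There are absolute constants $\varepsilon>0$ and $N_0$ such that a sparse labeling
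exists whenever $N\ge N_0$ and $|\cP|\le e^{\varepsilon N}$.
\end{lem}

\begin{proof}
Ignore at first the condition $y(\sigma_0)=1$, and choose the values of $y$ on
orbit representatives uniformly and independently. For each $i$ the values on
$T_i$ are then uniform and independent. A circuit of length $2n\le8$ in
$\Lambda_i$ gives a relation
\[
y(\sigma_1)\inv y(\tau_1)\cdots y(\sigma_n)\inv y(\tau_n)=1
\]
with $\sigma_r,\tau_r\in T_i$, $\sigma_r\ne\tau_r$ and $\tau_r\ne\sigma_{r+1}$. The
left side is a nontrivial reduced word in at most $8$ independent variables. By the
choice of $D$, it vanishes with probability at most $(1-|D|^{-8})^N$. There are at
most $12m^8$ such words in all.

Choose $\varepsilon$ with $e^{8\varepsilon}(1-|D|^{-8})<1$. For large $N$, some $y$
satisfies none of these relations. Multiplying $y$ on the right by
$y(\sigma_0)\inv$ only conjugates the words above.
\end{proof}

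\subsection*{The group $W$}
Fix a sparse labeling $y$. Let $Q_1,Q_2,Q_3$ be copies of $Q$, and write $q_i$ for
the copy of $q\in Q$ in $Q_i$. Let $W$ be generated by $H$, $Q_1$, $Q_2$, $Q_3$ and
letters $g_\sigma$, one for each triangle of $\wK$, subject to
\begin{equation}\label{W}
g_{\sigma_0}=1,\qquad g_{h\sigma}=hg_\sigma,\qquad
g_\sigma\inv g_\tau=\bigl(y(\sigma)\inv y(\tau)\bigr)_i .
\end{equation}
Here $h\in H$, and the last relation is imposed whenever $\sigma$ and $\tau$ share
an edge of type $i$. Its right side depends only on the orbit of $(\sigma,\tau)$.
So keeping orbit representatives gives a finite presentation of $W$, computable
from $\cP$ and $y$. There is a homomorphism
\[
\rho\colon W\to Q,\qquad \rho|_H=\theta,\quad \rho(q_i)=q,\quad
\rho(g_\sigma)=y(\sigma).
\]
In particular the $Q_i$ embed in $W$. Put $B_i=\langle Q_j,Q_k\rangle\le W$.

\begin{lem}\label{colim}
The group $W$ is generated by $Q_1,Q_2,Q_3$, and is presented by the relations
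which hold in $B_1$, $B_2$ and $B_3$.
\end{lem}

\begin{proof}
Let $W'$ be the group so presented. A path in $\Delta$ between two triangles
determines an element of $W'$, namely the product of the elements
$(y(\sigma)\inv y(\tau))_i$ over its successive steps. A loop in $\Delta_v$, with
$v$ of color $i$, gives a word in $Q_j$ and $Q_k$. This word is trivial in $W$ by
\eqref{W}, and so it is trivial in $W'$. By Lemma~\ref{delta}(1), the element
determined by a path depends only on its endpoints.

Let $g'_\sigma$ be the element determined by a path from $\sigma_0$ to $\sigma$,
and put $h'=g'_{h\sigma_0}$. Translating a path by $H$ does not change its element,
so $g'_{h\sigma}=h'g'_\sigma$. Hence $h\mapsto h'$ is a homomorphism and the
relations \eqref{W} hold in $W'$. The resulting map $W\to W'$ is inverse to the
natural map $W'\to W$.
\end{proof}

\begin{prop}\label{triangle}
Suppose that $H$ is infinite.
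\begin{enumerate}
\item The group $H$ embeds in $W$, and $\{H,B_1,B_2,B_3\}$ is a peripheral
structure of $W$.
\item Every finite subgroup of $W$ is conjugate into $H$ or into some $Q_i$. Each
$B_i$ meets each conjugate of $H$ trivially.
\item There is an $H$--equivariant map $p\colon W\to\wK$ with $d(p(w),p(w'))\le2$
whenever $w\inv w'\in B_1\cup B_2\cup B_3$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{(Step 1: an action on a $\CAT(-1)$ complex).} Let $Y$ be the following finite
$2$--complex. Its vertices are $a,b,c_1,c_2,c_3$. There is one edge from $b$ to
each $c_i$, one edge from $a$ to $b$ for each triangle of $K$, and one edge from
$a$ to $c_i$ for each edge of $K$ of type $i$. For each triangle of $K$ and each
$i$ there is a triangle $abc_i$, said to be of type $i$. Its sides $ab$ and $ac_i$
correspond to the given triangle of $K$ and to its edge of type $i$.

In $Y$ the link of $a$ is $\Delta/H$, the link of $c_i$ is $\Lambda_i/Q$, and the
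link of $b$ is the complete bipartite graph $K_{3,m}$. The actions of $H$ on
$\Delta$ and of $Q$ on $\Lambda_i$ are free. They define a complex of groups over
$Y$ with group $H$ at $a$, group $Q_i$ at $c_i$, and trivial groups elsewhere. Its
local developments at the vertices are the cones over $\Delta$, $\Lambda_i$ and
$K_{3,m}$.

To compute its fundamental group, use the maximal tree formed by the edges $bc_i$
and the edge $ab$ belonging to $\sigma_0$. The edges $ab$ give generators
$g_\sigma$ for orbit representatives $\sigma$, with $g_{\sigma_0}=1$. We extend the
notation by $g_{h\sigma}=hg_\sigma$. The edges $ac_i$ give generators $z_e$ for
$e\in E_i$. The triangles give the relations $g_\sigma=z_e\,y(\sigma)_i$, for
$e\in E_i$ and $\sigma\supset e$. Eliminating the $z_e$ leaves \eqref{W}. So the
fundamental group is $W$.

Make each triangle hyperbolic, with angles $\pi/4$ at $a$, $\pi/2$ at $b$ and
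$\pi/5$ at $c_i$. This is possible because the sum is $19\pi/20$. The graphs
$\Delta$, $K_{3,m}$ and $\Lambda_i$ have girth at least $8$, $4$ and $10$, so every
circuit in them has angular length at least $2\pi$. By
\cite[Theorem~III.$\mathcal C$.4.17]{BH} the complex of groups is developable. Thus
$H$ embeds in $W$, and $W$ acts on a complete $\CAT(-1)$ complex $Z$ with quotient
$Y$ and with the links just described. The $a$--vertices, $b$--vertices and
$c_i$--vertices of $Z$ are identified with $W/H$, $W$ and $W/Q_i$. The $b$--vertex
$w$ is adjacent to the $c_i$--vertex $wQ_i$.

Edges and triangles have trivial stabilizers. Fixed sets are convex, so a
nontrivial element fixes at most one point, which is a vertex. Finite groups have
fixed points, and this proves the first assertion of (2). It also shows that $B_i$
is infinite, because $Q_j$ and $Q_k$ have no common fixed point.

\smallskip
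\emph{(Step 2: $W$ is hyperbolic relative to $H$).} The graph $Z^{(1)}$ is
quasi-isometric to $Z$, hence hyperbolic. A circuit of length $\ell$ bounds a
reduced diagram homeomorphic to a disc. Its interior vertices have angle at least
$2\pi$ and its triangles have area $\pi/20$. By the Gauss--Bonnet formula it has at
most $20\ell$ triangles. Each edge of $Z$ lies in finitely many triangles, so
$Z^{(1)}$ is fine. Bowditch's definition now applies.

\smallskip
\emph{(Step 3: sheets).} Fix $i$, and consider the union of the triangles of $Z$ of
types $j$ and $k$. Its link at an $a$--vertex is the disjoint union of the graphs
$\Delta_v$ with $v$ of color $i$. Split each $a$--vertex into one vertex for each
such $v$, and call the resulting complex $\widehat Z$.

The map $\widehat Z\to Z$ embeds each vertex link as a subgraph such that every path
without backtracking which leaves the subgraph and returns has angular length at
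least $\pi$. At $a$--vertices this is Lemma~\ref{delta}(3). At $b$--vertices the
inclusion is $K_{2,m}\subset K_{3,m}$, with edges of length $\pi/2$. At the
remaining vertices the subgraph is the whole link. So $\widehat Z\to Z$ is locally
an isometric embedding. By \cite[Proposition~II.4.14]{BH}, it embeds each component
as a convex subcomplex of $Z$. We call these subcomplexes the \emph{sheets} of
color $i$.

The links of the $a$--vertices of $\widehat Z$ are connected, so edge paths between
$b$--vertices can be pushed off the $a$--vertices. It follows that two
$b$--vertices $w,w'$ lie in the same sheet of color $i$ exactly when
$w\inv w'\in B_i$. Hence $B_i$ is the stabilizer of a sheet, and acts on it with
finitely many orbits of cells. By Theorem~\ref{facts}(4), $B_i$ is relatively
quasiconvex.

Suppose that an element preserves a sheet $S$ and fixes an $a$--vertex. If the
vertex lies in $S$, then the element preserves the link $\Delta_v$ of $S$ there. It
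is then trivial, because $H$ acts freely on $\wK$. If the vertex is not in $S$, the
element also fixes its projection to $S$, and again it is trivial. This completes
the proof of (2). It also shows that the stabilizer of $S$ acts on $S$ with finite
point stabilizers.

\smallskip
\emph{(Step 4: almost malnormality).} Let $S\ne S'$ be sheets, and let $J$ be the
intersection of their stabilizers. We show that $J$ preserves a nonempty bounded
subset of $S$. It then fixes a point of $S$, and so is finite by Step~3.

If $S$ and $S'$ are disjoint, they are at positive distance, since $Z$ has only
one shape of triangle. In a $\CAT(-1)$ space, two sufficiently long geodesics
with endpoints at bounded distance come arbitrarily close to each other. By
convexity, $S\cap\nn_r(S')$ is therefore bounded for every $r$.

Otherwise $S\cap S'$ is a nonempty connected subcomplex. If it contains no
$b$--vertex then it is a single $a$--vertex, because a sheet containing a
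$c$--vertex contains its closed star. Suppose that it contains a $b$--vertex $w$.
Then the two sheets have different colors, say $i$ and $k$, and both contain the
closed star $\Sigma$ of the vertex $wQ_j$. At a $b$--vertex of $\Sigma$, the link of
$S\cap S'$ consists of the corners of type $j$, which belong to $\Sigma$. At an
$a$--vertex of $\Sigma$, the direction of $wQ_j$ is an edge $e=vv'$ of $\wK$, and
the link of $S\cap S'$ is $\Delta_v\cap\Delta_{v'}$. This consists of $e$ and the
triangles containing $e$, so it too belongs to $\Sigma$. By connectedness
$S\cap S'=\Sigma$, which is bounded.

Together with (2), this shows that $\{H,B_1,B_2,B_3\}$ is almost malnormal. Now (1)
follows from Theorem~\ref{facts}(5).

\smallskip
\emph{(Step 5: the projection).} Let $a_0$ be the $a$--vertex fixed by $H$. Define
$p(w)\in\Delta\subset\wK$ to be the initial direction of the geodesic from $a_0$ to
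the $b$--vertex $w$. Suppose that $w$ and $w'$ lie in a sheet $S$. If $a_0\in S$,
then $p(w)$ and $p(w')$ lie in some $\Delta_v$, hence within distance $1$ of $v$.
If $a_0\notin S$, then $[w,w']$ misses $a_0$, so the two directions make an angle
less than $\pi$. They are then less than four edges apart in $\Delta$, and an edge
of $\Delta$ has length less than $1/2$ in $\wK$. This proves (3).
\end{proof}

\section{Short presentations}\label{sshort}

The presentation of $W$ is much longer than $\cP$. In this section we embed $W$ in
a group whose presentation depends only on a machine that prints $\cP$.

Give $Q=D^N$ its standard presentation. The generators are the nontrivial elements
of the $N$ factors. The relations are the multiplication tables of the factors and
the commutations between different factors. This presentation has length $O(N^2)$.
Let $X_i$ be the disjoint union of the standard generating sets of $Q_j$ and $Q_k$,
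where $j<k$, and let $F_i$ be the free group on $X_i$. For $x\in X_i$, let $\hat x$
be the generator of $Q_j$ which stands for the same element of $Q$ as $x$.

\begin{defn}
A pair $(c,N)$ is \emph{admissible} if the $c$-th machine on input $N$ halts and
outputs a finite presentation $\cP$ together with a homomorphism
$\theta\colon H\to D^N$ for which a sparse labeling exists.
\end{defn}

Once the machine has halted, the remaining conditions can be checked by a finite
search. Indeed, the lifts of simplices of $K$ are specified by words in the
generators, and the conditions involve only their images in the finite group $Q$.
For an admissible pair we use the first sparse labeling found to define $W$, and
we let $R_i(c,N)$ be the kernel of $F_i\to W$. For any other pair we let $R_i(c,N)$
be trivial. These subgroups are recursively enumerable, uniformly in $c$, $N$ and
$i$. Form the doubles
\[
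L_i(c,N)=\langle\, x,\bar x\ (x\in X_i)\mid w(x)=w(\bar x)\ \text{ for }
w\in R_i(c,N)\,\rangle .
\]
They are amalgams of free groups, and hence torsion-free.

\begin{lem}\label{M}
There are a torsion-free finitely presented group $M$ and an algorithm with the
following property. Given any $c,N,i$, the algorithm produces words $u_x,\bar u_x$
$(x\in X_i)$ in the generators of $M$ such that $x\mapsto u_x$,
$\bar x\mapsto\bar u_x$ embeds $L_i(c,N)$ in $M$. The lengths of these words are
bounded by a polynomial in $c$ and $N$.
\end{lem}

\begin{proof}
The free product $L$ of all the groups $L_i(c,N)$ is torsion-free and recursively
presented. Use Cantor's pairing function to number its generators as
$\ell_1,\ell_2,\dots$, assigning the identity to unused numbers. The generators of
$L_i(c,N)$ then have numbers bounded by a polynomial in $c$ and $N$.

The Higman--Neumann--Neumann construction \cite[Theorem~IV.3.1]{LS} embeds $L$ in
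an HNN extension of $L*\langle a,b\rangle$, with stable letter $t$, in which
\[
\ell_n=t\inv b^{-n}ab^nt\,a^{-n}b\inv a^n .
\]
This group is generated by $a,b,t$, and it is torsion-free and recursively
presented. Embed it in $M$ by Theorem~\ref{higman}, and substitute fixed words for
$a$, $b$ and $t$.
\end{proof}

For arbitrary $c$ and $N$, let $\cU_i$ be the following presentation. Its generators
are $X_i$, the generators of a copy $M_i$ of $M$, and two letters $t_i,z_i$. Its
relations are:
\begin{itemize}
\item[(U1)] those of $M_i$, $Q_j$ and $Q_k$;
\item[(U2)] the generators of $M_i$ commute with $X_i$, and $z_i$ commutes with all
the other generators of $\cU_i$;
\item[(U3)] $t_i\inv(u_xx)t_i=u_xx$ and $t_i\inv(\bar u_x\hat x)t_i=\bar u_xx$, for
$x\in X_i$.
\end{itemize}
Let $\cG(c,N)$ be the union of $\cU_1,\cU_2,\cU_3$, where the generators of each
$Q_j$ are shared by the two presentations in which they occur. Write $U_i$ and
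$G(c,N)$ for the groups presented.

\begin{rmk}\label{size}
The presentation $\cG(c,N)$ is computable from $c$ and $N$, without running the
$c$-th machine, and its length is bounded by a polynomial in $c$ and $N$. The group
$G(c,N)$ is infinite, since $z_1$ has infinite order in its abelianization. There
is a homomorphism $\rho\colon G(c,N)\to Q$ with $\rho(q_j)=q$ for all $j$, which
kills all the other generators.
\end{rmk}

\begin{prop}\label{compress}
Let $(c,N)$ be admissible, with output $(\cP,\theta)$, and suppose that the group
$H$ presented by $\cP$ is infinite. Then $H$ and the $U_i$ embed in $G=G(c,N)$, and
the following hold.
\begin{enumerate}
\item The group $G$ is one-ended and has peripheral structure $\{H,U_1,U_2,U_3\}$.
The finite index subgroups of each $U_i$ are NRH.
\item We have $\rho|_H=\theta$. Every element of finite order in $\ker\rho$ is
conjugate into $H$, and $U_i\cap\ker\rho$ is torsion-free.
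\item If $h\in H$ is conjugate in $G$ to a product of $n$ elements of
$U_1\cup U_2\cup U_3$, then it is conjugate in $H$ to a product of
$\lceil n/2\rceil$ segments of $\cP$.
\end{enumerate}
\end{prop}

\begin{proof}
We first identify $U_i$. Let $w\in R_i(c,N)$. Then $w(x)=1$ in $B_i$, and applying
$\rho\colon W\to Q$ shows that $w(\hat x)=1$ in $Q_j$. So there are homomorphisms
$\alpha,\beta\colon L_i(c,N)\to B_i$ given by
\[
\alpha(x)=\beta(x)=x,\qquad \alpha(\bar x)=\hat x,\qquad \beta(\bar x)=x .
\]
Their graphs are subgroups of $M_i\times B_i$ isomorphic to $L_i(c,N)$. Let $U_i'$
be the HNN extension of $M_i\times B_i$ in which $t_i$ conjugates
$(\ell,\alpha(\ell))$ to $(\ell,\beta(\ell))$. The group
$U_i'\times\langle z_i\rangle$ is presented by $\cU_i$ together with the relations
$w(x)=1$ for $w\in R_i(c,N)$.

These extra relations are redundant. Indeed, $w(u_x)$ and $w(\bar u_x)$ are the same
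element $u$ of $M_i$, so (U2) and (U3) give
\[
t_i\inv\,u\,w(x)\,t_i=u\,w(x)=t_i\inv\,u\,w(\hat x)\,t_i .
\]
Thus $w(x)=w(\hat x)$, which is trivial by (U1). Hence
$U_i=U_i'\times\langle z_i\rangle$, and $B_i$ embeds in $U_i$. By
Lemma~\ref{colim} it follows that
\begin{equation}\label{tree}
G=\bigl((W*_{B_1}U_1)*_{B_2}U_2\bigr)*_{B_3}U_3 .
\end{equation}
We regard this as a tree of groups with central vertex group $W$.

\smallskip
(1) The peripheral structure comes from Proposition~\ref{triangle}(1) and three
applications of Theorem~\ref{facts}(3). A finite index subgroup of $U_i$ has
infinite center and contains $\Z^2$, so it is NRH.

Suppose that $G$ acts on a tree, without inversions and with finite edge
stabilizers. Being one-ended, $U_i$ fixes a vertex $v_i$. The group $Q_k$ fixes
$[v_i,v_j]$, so the median $v$ of $v_1,v_2,v_3$ is fixed by $Q_1$, $Q_2$ and $Q_3$.
The infinite group $B_i$ then fixes $[v,v_i]$, which forces $v_i=v$. Hence $G$ fixes
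$v$, and $G$ is one-ended by Stallings' theorem.

\smallskip
(2) The two maps called $\rho$ agree on the $Q_j$, which generate $W$. So
$\rho|_H=\theta$. A finite subgroup of $U_i$ is conjugate into $M_i\times B_i$, and
hence into $B_i$, as $M$ is torsion-free. By Proposition~\ref{triangle}(2) it is
conjugate in $G$ into some $Q_j$. By \eqref{tree} and the same proposition, every
finite subgroup of $G$ is conjugate into $H$ or into some $Q_j$. It remains to note
that $\rho$ is injective on every conjugate of $Q_j$.

\smallskip
(3) Consider the Bass--Serre tree of \eqref{tree}. Its vertices are the cosets $gW$
and $gU_i$, and its edges are the cosets $gB_i$. Define $r\colon G\to W$ as follows.
On $W$ it is the identity. For $g\notin W$, the geodesic from $W$ to $gW$ begins
with an edge which is a coset in $W$ of some $B_l$, and we choose $r(g)$ in this
coset. The choice can be made $W$--equivariantly.

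If $g\inv g'\in U_i$, then $gW$ and $g'W$ are both adjacent to the vertex $gU_i$.
So $r(g)$ and $r(g')$ both belong to the coset given by the first edge of the
geodesic from $W$ to $gU_i$. By Proposition~\ref{triangle}(3), their images under
$p$ are at distance at most $2$.

Now let $g\inv hg=u_1\cdots u_n$, with each factor in $U_1\cup U_2\cup U_3$. The
points $x_s=p(r(gu_1\cdots u_s))$, for $0\le s\le n$, lead from $x_0$ to
$x_n=hx_0$ in steps of size at most $2$. Omitting alternate points leaves
$\lceil n/2\rceil$ steps of size at most $4$. By Lemma~\ref{coarse}, the element
$f(x_0)\inv hf(x_0)=f(x_0)\inv f(x_n)$ is a product of $\lceil n/2\rceil$ segments.
\end{proof}

\section{Inaccessible finitely presented groups}\label{sfixed}

The presentations $\cG(c,N)$ have polynomial length in $N$, while
Lemma~\ref{sparse} allows $\cP$ to have exponential length. This gap leaves room
for self-reference.

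\begin{thm}\label{self}
There is a torsion-free, one-ended, finitely presented group $\Gamma$ with a
peripheral structure $\{\Gamma_1,V_1,V_2,V_3\}$ such that $\Gamma_1\cong\Gamma$ and
each $V_i$ is NRH. The group $\Gamma$ has infinitely many conjugacy classes of
terminal subgroups, and every peripheral structure of $\Gamma$ has a relatively
hyperbolic member.
\end{thm}

\begin{proof}
By Remark~\ref{size} and Theorem~\ref{kleene}, there is $c$ such that the $c$-th
machine on input $N$ outputs the presentation $\cG(c,N)$ and the homomorphism
$\rho\colon G(c,N)\to D^N$. With $c$ fixed, choose $N\ge N_0$ so large that
$|\cG(c,N)|\le e^{\varepsilon N}$. Then $(c,N)$ is admissible by Lemma~\ref{sparse}.

Put $G=G(c,N)$. In Proposition~\ref{compress} the group $H$ is now a copy of $G$.
We obtain an embedding $\phi\colon G\to G$ with $\rho\circ\phi=\rho$, such that
$\{\phi(G),U_1,U_2,U_3\}$ is a peripheral structure of $G$.

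Let $\Gamma=\ker\rho$ and $V_i=U_i\cap\Gamma$. The group $\Gamma$ has finite index in
$G$, so it is finitely presented and one-ended. Each $V_i$ is NRH. The four
peripheral subgroups of $G$ all map onto $Q$, and $\phi(G)\cap\Gamma=\phi(\Gamma)$.
By Theorem~\ref{facts}(2), $\{\phi(\Gamma),V_1,V_2,V_3\}$ is a peripheral structure
of $\Gamma$.

Suppose that $\Gamma$ has a nontrivial element $\gamma$ of finite order. Choose
$\gamma$ to be a product of $n$ elements of $U_1\cup U_2\cup U_3$, with $n$ as small
as possible. By Proposition~\ref{compress}(2), we have $n\ge2$, and $\gamma$ is
conjugate in $G$ to $\phi(\gamma')$ for some $\gamma'\in G$. The element $\gamma'$ is
nontrivial of finite order, and it lies in $\Gamma$ because $\rho\circ\phi=\rho$. By
Proposition~\ref{compress}(3), some conjugate of $\gamma'$ is a product of
$\lceil n/2\rceil<n$ segments of $\cG(c,N)$. Each generator and each relator of
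$\cG(c,N)$ belongs to one of the presentations $\cU_i$, so each segment lies in some
$U_i$. As $\Gamma$ is normal, this contradicts the choice of $n$. Hence $\Gamma$ is
torsion-free.

By Theorem~\ref{facts}(1) and induction, for every $n\ge1$ the collection
\[
\{\phi^n(\Gamma)\}\cup\{\phi^s(V_i): 0\le s<n,\ 1\le i\le3\}
\]
is a peripheral structure of $\Gamma$. So the subgroups $\phi^s(V_i)$ are terminal,
and they are pairwise non-conjugate by almost malnormality. By
Corollary~\ref{finite}, no peripheral structure of $\Gamma$ consists of NRH groups.
\end{proof}

\begin{thm}\label{univ}
There is a one-ended finitely presented group whose peripheral subgroups are, up to
isomorphism, exactly the infinite finitely presented groups.
\end{thm}

\begin{proof}
Choose a computable sequence of finite presentations $\cP_N$ with $|\cP_N|\le N$, in
which every finite presentation occurs infinitely often. Let $A_N$ be the group
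presented by $\cP_N$. By Theorem~\ref{kleene}, there is $c$ such that the $c$-th
machine on input $N$ outputs the disjoint union of $\cG(c,N+1)$ and $\cP_N$, together
with the trivial homomorphism to $D^N$. The length of this presentation is bounded
by a polynomial in $N$. By Lemma~\ref{sparse}, there is $N_1$ such that $(c,N)$ is
admissible for all $N\ge N_1$.

Write $G_N=G(c,N)$. For $N\ge N_1$, Proposition~\ref{compress} shows that $G_N$ is
one-ended and has a peripheral subgroup isomorphic to $G_{N+1}*A_N$. A free product
of two groups is hyperbolic relative to its infinite factors. So
Theorem~\ref{facts}(1) and induction show that $G_{N_1}$ has a peripheral subgroup
isomorphic to $A_N$ whenever $N\ge N_1$ and $A_N$ is infinite. Every infinite
finitely presented group occurs in this way. Conversely, every peripheral subgroup
of $G_{N_1}$ is finitely presented, by Theorem~\ref{facts}(6).
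\end{proof}

Our construction controls only generators and relations, which leaves the following
open.

\begin{qn}
Does every relatively hyperbolic group with a finite classifying space have a
peripheral structure consisting of NRH subgroups?
\end{qn}

\end{document}
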